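\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand\BBP{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\e{{\rm e}}
\newcommand\ii{{\rm i}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Comment}{Comment}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Berry-Esseen bounds for the left random walk on $GL_d({\mathbb R})$ under polynomial moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_n=\varepsilon_n\cdots\varepsilon_1$ be a product of iid random elements of $GL_d(\mathbb R)$, $d\ge2$, whose law is strongly irreducible and proximal and has a moment of order $q\in\,]2,3]$. We give a short proof that $\log\|A_nx\|$ and $\log\|A_n\|$ satisfy the central limit theorem at the rate $n^{1-q/2}$. This contains the two main theorems of Cuny, Dedecker, Merlev\`ede and Peligrad, and recovers their recent sharpening by Cai, Shao, Xiao and Zhang. The argument rests on one telescoping identity, which yields a scalar recursion for the characteristic function. It uses no blocking, no $m$-dependent or martingale approximation and no concentration inequality.
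\end{abstract}

\section{Introduction}

Consider a probability measure $\mu$ on $G=GL_d(\mathbb R)$, $d\ge2$, a sequence $(\varepsilon_n)_{n\ge1}$ of independent matrices with law $\mu$, and the left random walk $A_n=\varepsilon_n\cdots\varepsilon_1$, with $A_0={\rm Id}$. We write $\|\cdot\|$ both for the euclidean norm and for the associated operator norm. The measure $\mu$ has a moment of order $q$ when
\[
\int_G(\log N(g))^q\,d\mu(g)<\infty\,,\qquad N(g)=\max(\|g\|,\|g^{-1}\|)\,.
\]
With a moment of order $1$, the sequence $n^{-1}\log\|A_n\|$ converges almost surely to a constant $\lambda_\mu$, the first Lyapunov exponent (Furstenberg and Kesten \cite{FK}).

Two assumptions are made throughout on the closed semigroup generated by the support of $\mu$. It is \emph{strongly irreducible}: it preserves no finite union of nonzero proper subspaces of $\mathbb R^d$. It is also \emph{proximal}: one of its elements has a simple eigenvalue which strictly dominates the others in modulus. The projective space $X=P(\mathbb R^d)$ then carries exactly one $\mu$-invariant probability measure $\nu$ (see \cite{BL}). Take a random unit vector $V_0$, independent of $(\varepsilon_n)_{n\ge1}$, whose direction has law $\nu$, and put $S_n=\log\|A_nV_0\|-n\lambda_\mu$. By Benoist and Quint \cite[Theorem 4.11]{BQ}, a moment of order $2$ ensures that
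\begin{equation}\label{var}
\lim_{n\to\infty}n^{-1}\E(S_n^2)=s^2>0\,.
\end{equation}
They also prove that $S_n$, $\log\|A_nx\|-n\lambda_\mu$ and $\log\|A_n\|-n\lambda_\mu$, divided by $\sqrt n$, converge in law to ${\mathcal N}(0,s^2)$. Our subject is the rate of this convergence in the Kolmogorov distance.

Under an exponential moment, the transfer operator has a spectral gap. In this case Le Page \cite{LP} obtained the rate $n^{-1/2}$ for $\log\|A_nx\|$, and Xiao et al.\ \cite{XGL} the rate $n^{-1/2}\log n$ for $\log\|A_n\|$. Under polynomial moments, Jan \cite{Jan} reached $n^{-1/2+\eta}$ for every $\eta>0$ when all moments are finite, Cuny et al.\ \cite{CDJ} reached $n^{-1/4}\sqrt{\log n}$ for $q=3$, and Jirak \cite{Ji23} reached $n^{-1/2}$ for $S_n$ when $q>8$. In dimension $2$, Dinh et al.\ \cite{DKW} proved that $q=3$ is enough for the rate $n^{-1/2}$.

The two works closest to this one treat all dimensions and all three quantities. Cuny, Dedecker, Merlev\`ede and Peligrad \cite{CDMP} proved the rate $((\log n)/n)^{q/2-1}$ for $q\in\,]2,3]$ and the rate $n^{-1/2}$ for $q=4$. Building on Jirak \cite{Ji16,Ji23}, they replace the increments by $m$-dependent ones and cut the sum into blocks, which become independent once part of the matrices is frozen. They then estimate the conditional characteristic functions by means of Rosenthal-type inequalities and of rates in Zolotarev distances. Recently, Cai, Shao, Xiao and Zhang \cite{CSXZ} removed the logarithm and obtained $n^{1-q/2}$ for $q\in\,]2,3]$. Their proof combines a truncation, an $m$-dependent martingale approximation, Stein's method with exchangeable pairs and a conditional concentration inequality. We also mention the general theorem of Jirak \cite{Ji26} for functions of iid sequences, which is formulated with coupling coefficients in ${\mathbb L}^3$; only ${\mathbb L}^1$ coefficients are needed below.

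We give a direct proof of the following statements, for each of the three quantities.
\begin{itemize}
\item A moment of order $q\in\,]2,3]$ gives the rate $n^{1-q/2}$.
\item In particular a moment of order $3$, and a fortiori of order $4$, gives the rate $n^{-1/2}$.
\end{itemize}
These rates are those of \cite{CSXZ}; what is new is the proof. We study the characteristic function $f_n(\bar x)$ of the walk as a function of the starting direction $\bar x$. To compare two starting directions, we exchange the increments one at a time. After each exchange, the rest of the sum is an unmodified walk, so that the error comes multiplied by an earlier function $f_{n-k}$. The resulting estimates therefore close on themselves, and they give the decay of $f_n$ together with its Gaussian approximation.

Exchanging summands one at a time is Lindeberg's device \cite{Li}. For weakly dependent sequences, it was combined with an induction on $n$ by Rio \cite{Rio}, who obtained the rate $n^{-1/2}$ for bounded uniformly mixing variables. The idea of deriving an approximate linear equation for the characteristic function, with errors proportional to that function, goes back to Tikhomirov \cite{Ti}. No result of these three papers is used here.

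The theorem is stated in Section \ref{BEbounds} and proved in Section \ref{Proofs}, apart from two short lemmas which make up Section \ref{TL}. We write $a\ll b$ or $a=O(b)$ when $|a|\le Cb$ for a constant $C$ depending only on $\mu$, $q$ and $d$, and we denote by $\Phi$ the standard normal distribution function.

\section{Berry-Esseen bounds}\label{BEbounds}

Denote by $\bar x\in X$ the direction of a nonzero vector $x$, and let $\sigma(g,\bar x)=\log(\|gx\|/\|x\|)$ be the norm cocycle. For the walk started at $\bar x$, set
\[
X_{k,\bar x}=\sigma(\varepsilon_k,A_{k-1}\bar x)-\lambda_\mu\,,\qquad
S_{n,\bar x}=\sum_{k=1}^nX_{k,\bar x}=\log\frac{\|A_nx\|}{\|x\|}-n\lambda_\mu\,.
\]
Let $W_0$ be the direction of $V_0$, and put $W_n=A_nW_0$ and $X_k=X_{k,W_0}$, so that $S_n=X_1+\dots+X_n$. Each $W_n$ has law $\nu$ and the sequence $(X_k)_{k\ge1}$ is strictly stationary. It is also centered: this is Furstenberg's formula, and it is in any case forced by \eqref{var}.

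\begin{Theorem}\label{main}
Suppose that $\mu$ is strongly irreducible and proximal, with a moment of order $q\in\,]2,3]$. Let $s>0$ be given by \eqref{var} and let $v_n=n^{1-q/2}$. Then, for $n\ge1$,
\begin{gather}
\sup_{y\in\mathbb R}\big|\BBP(S_n\le y\sqrt n)-\Phi(y/s)\big|\ll v_n\,,\label{BE1}\\
\sup_{\|x\|=1}\,\sup_{y\in\mathbb R}\big|\BBP(\log\|A_nx\|-n\lambda_\mu\le y\sqrt n)-\Phi(y/s)\big|\ll v_n\,,\label{BE2}\\
\sup_{y\in\mathbb R}\big|\BBP(\log\|A_n\|-n\lambda_\mu\le y\sqrt n)-\Phi(y/s)\big|\ll v_n\,.\label{BE3}
\end{gather}
\end{Theorem}

\begin{Remark}
Since $v_n\ll((\log n)/n)^{q/2-1}$ for $n\ge2$, Theorem \ref{main} implies \cite[Theorem 2.1]{CDMP}. A measure with a moment of order $4$ has a moment of order $3$, so the case $q=3$, where $v_n=1/\sqrt n$, implies \cite[Theorem 2.2]{CDMP}.
\end{Remark}

\begin{Remark}
Besides \eqref{var}, the proof needs a single fact about random matrices. Let
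\[
\delta(k)=\sup_{\bar x,\bar y\in X}\E|X_{k,\bar x}-X_{k,\bar y}|\,.
\]
By Cuny, Dedecker and Jan \cite[Proposition 3]{CDJ}, if $\mu$ is strongly irreducible and proximal and has a moment of order $q>1$, then
\begin{equation}\label{delta}
\sum_{k\ge1}k^{q-2}\delta(k)<\infty\,.
\end{equation}
Both \eqref{var} and \eqref{delta} are also taken as inputs in \cite{CDMP} and in \cite{CSXZ}. The only other results we quote are Esseen's smoothing inequality and the Baum-Katz theorem for iid real random variables.
\end{Remark}

\section{Proofs}\label{Proofs}

From now on $\beta=q-2\in\,]0,1]$, so that $v_n=n^{-\beta/2}$.

\subsection{Proof of the upper bounds \eqref{BE1} and \eqref{BE2}}\label{sub1}

Esseen's inequality (see \cite[Chapter V, \S1]{Pe}) says that, for any real random variable $Z$, any $n\ge1$ and any $t_0>0$,
\begin{equation}\label{esseen}
\sup_{y\in\mathbb R}\big|\BBP(Z\le y\sqrt n)-\Phi(y/s)\big|
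\ll\int_0^{t_0}\big|\E(\e^{\ii tZ})-\e^{-ns^2t^2/2}\big|\,\frac{dt}{t}+\frac1{t_0\sqrt n}\,.
\end{equation}
We shall find $t_0\in\,]0,1]$, depending only on $\mu$, $q$ and $d$, such that
\begin{equation}\label{key}
\sup_{\bar x\in X}\big|\E(\e^{\ii tS_{n,\bar x}})-\e^{-ns^2t^2/2}\big|\ll\frac{t^\beta}{(1+nt^2)^\beta}
\qquad(n\ge1,\ 0<t\le t_0)\,.
\end{equation}
Since
\begin{equation}\label{integral}
\int_0^\infty\frac{t^{\beta-1}\,dt}{(1+nt^2)^\beta}
=n^{-\beta/2}\int_0^\infty\frac{u^{\beta-1}\,du}{(1+u^2)^\beta}\ll v_n\,,
\end{equation}
the bound \eqref{BE2} follows from \eqref{esseen} and \eqref{key}. Integrating over the starting direction with respect to $\nu$ then gives \eqref{BE1}. It remains to prove \eqref{key}.

\medskip

\noindent{\it Step 0. Notations.} Put
\[
L_k=1+|\lambda_\mu|+\log N(\varepsilon_k)\,,\qquad T_k=L_1+\dots+L_k\,.
\]
The $L_k$ are iid with $\E(L_1^q)<\infty$. Moreover $|X_{k,\bar x}|\le L_k$ for every $\bar x$, and $T_k\ge k$.

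Fix $t\in\,]0,1]$ and an integer $m\ge1$, and set
\[
f_n(\bar x)=\E(\e^{\ii tS_{n,\bar x}})\,,\qquad
a_n=\int_Xf_n\,d\nu=\E(\e^{\ii tS_n})\,,\qquad
\rho=\e^{-s^2t^2/2}\,,
\]
with $f_0=1$. Let ${\mathcal F}_k$ be the $\sigma$-algebra generated by $\varepsilon_1,\dots,\varepsilon_k$. The matrices being iid, for $0\le k\le n$,
\begin{equation}\label{markov}
\E\big(\e^{\ii t(S_{n,\bar x}-S_{k,\bar x})}\,\big|\,{\mathcal F}_k\big)=f_{n-k}(A_k\bar x)\,.
\end{equation}
Hence $a_n=\E(\e^{\ii tS_k}f_{n-k}(W_k))$ and, because $W_k$ has law $\nu$,
\begin{equation}\label{incr}
a_n-a_{n-k}=\E\big((\e^{\ii tS_k}-1)f_{n-k}(W_k)\big)\,.
\end{equation}
Finally, with $\|\cdot\|_\infty$ the supremum norm on $X$, define
\[
M=\max_{0\le n\le m}(1+nt^2)^\beta\|f_n\|_\infty\,,\qquad b_n=\frac{M}{(1+nt^2)^\beta}\,.
\]
The number $M$ is finite, and we shall see in Step 4 that $M\ll1$ for small $t$. We stress that the implied constants never depend on $t$, $m$ or $M$.

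In Steps 1 to 4 we take $0\le n\le m$, so that $|a_n|\le\|f_n\|_\infty\le b_n$. From the inequality $1+nt^2\le(1+kt^2)(1+(n-k)t^2)$ we get, for $0\le k\le n$,
\begin{equation}\label{weights}
b_n\le b_{n-k}\le(1+kt^2)^\beta\,b_n\le\big(1+(tk)^\beta\big)\,b_n\,.
\end{equation}

\medskip

\noindent{\it Step 1. Exchanging the increments.} Let $(Y_k)_{k\ge1}$ be integrable real random variables, with $Y_k$ measurable with respect to ${\mathcal F}_k$. Put $Z_k=Y_1+\dots+Y_k$, $Z_0=0$ and $D_k=X_{k,\bar x}-Y_k$. By telescoping,
\[
\e^{\ii tS_{n,\bar x}}-\e^{\ii tZ_n}
=\sum_{k=1}^n\e^{\ii tZ_{k-1}}\big(\e^{\ii tX_{k,\bar x}}-\e^{\ii tY_k}\big)\,\e^{\ii t(S_{n,\bar x}-S_{k,\bar x})}\,.
\]
In the $k$-th term, the first two factors are ${\mathcal F}_k$-measurable and their product is $\ii tD_k\theta_k$, where
\[
\theta_k=\int_0^1\e^{\ii t(Z_k+uD_k)}\,du\,,\qquad|\theta_k|\le1\,.
\]
Taking expectations and using \eqref{markov}, we arrive at the identity
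\begin{equation}\label{swap}
f_n(\bar x)-\E(\e^{\ii tZ_n})=\ii t\sum_{k=1}^n\E\big(D_k\,\theta_k\,f_{n-k}(A_k\bar x)\big)\,.
\end{equation}
By \eqref{weights}, $\|f_{n-k}\|_\infty\le2k^\beta b_n$ for $1\le k\le n$. In view of \eqref{delta}, this shows that
\begin{equation}\label{compare}
\text{if }\ \E|D_k|\ll\delta(k)\ \text{ for all }k\,,\quad\text{then}\quad
f_n(\bar x)-\E(\e^{\ii tZ_n})=O(tb_n)\,.
\end{equation}
The choice $Y_k=X_{k,\bar y}$ gives $f_n(\bar x)-f_n(\bar y)=O(tb_n)$. Integrating in $\bar y$ with respect to $\nu$,
\begin{equation}\label{order0}
f_n(\bar x)=a_n+O(tb_n)\,.
\end{equation}

\medskip

\noindent{\it Step 2. The next term in \eqref{order0}.} We keep $Y_k=X_{k,\bar y}$, and replace $\theta_kf_{n-k}(A_k\bar x)$ by $a_n$ in \eqref{swap}. For $u\in[0,1]$, the quantity $Z_k+uD_k=S_{k-1,\bar y}+(1-u)X_{k,\bar y}+uX_{k,\bar x}$ is at most $T_k$ in absolute value, whence $|\theta_k-1|\le tT_k$. Using also \eqref{order0} and \eqref{incr}, we get for $1\le k\le n$ and every $\bar z\in X$,
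\begin{align*}
|\theta_kf_{n-k}(\bar z)-a_n|
&\le|\theta_k-1|\,b_{n-k}+|f_{n-k}(\bar z)-a_{n-k}|+|a_{n-k}-a_n|\\
&\ll(tT_k+t+tk)\,b_{n-k}\ll tT_k\,b_{n-k}\,.
\end{align*}
The left-hand side is also at most $2b_{n-k}$. Therefore, by \eqref{weights},
\[
|\theta_kf_{n-k}(\bar z)-a_n|\ll\min(1,tT_k)\big(1+(tk)^\beta\big)\,b_n\le2(tT_k)^\beta\,b_n\,,
\]
where we used $\min(1,u)\le u^\beta$ and $k\le T_k$. Lemma \ref{coupling} below states that $\sum_k\E(|D_k|T_k^\beta)\ll1$. Thus \eqref{swap} becomes
\[
f_n(\bar x)-f_n(\bar y)=\ii ta_n\,\E(S_{n,\bar x}-S_{n,\bar y})+O(t^{1+\beta}b_n)\,.
\]
Set $h_n(\bar x)=\E(S_{n,\bar x})$, so that $\int h_n\,d\nu=\E(S_n)=0$. Integration in $\bar y$ gives
\begin{equation}\label{order1}
f_n(\bar x)=a_n+\ii ta_nh_n(\bar x)+O(t^{1+\beta}b_n)\,.
\end{equation}

\medskip

\noindent{\it Step 3. A recursion for $a_n$.} By \eqref{incr} with $k=1$ and the inequality $|\e^{\ii u}-1-\ii u+u^2/2|\le|u|^{2+\beta}$,
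\[
a_{n+1}-a_n=\ii t\,\E\big(X_1f_n(W_1)\big)-\frac{t^2}2\,\E\big(X_1^2f_n(W_1)\big)+O(t^{2+\beta}b_n)\,.
\]
Insert \eqref{order1} in the first expectation and \eqref{order0} in the second one. Since $\E(X_1)=0$,
\[
a_{n+1}=\Big(1-\frac{t^2\gamma_n}2\Big)a_n+O(t^{2+\beta}b_n)\,,
\quad\text{where}\quad\gamma_n=\E(X_1^2)+2\,\E\big(X_1h_n(W_1)\big)\,.
\]
Now $\gamma_n=s^2+O((n+1)^{-\beta})$ by Lemma \ref{covariance} below, and $\rho=1-s^2t^2/2+O(t^4)$. Hence
\begin{equation}\label{recursion}
|a_{n+1}-\rho a_n|\ll t^2\big(t^\beta+(n+1)^{-\beta}\big)\,b_n\,.
\end{equation}

\medskip

\noindent{\it Step 4. Proof of \eqref{key}.} As $a_0=1$, we have $a_n-\rho^n=\sum_{j=0}^{n-1}\rho^{n-1-j}(a_{j+1}-\rho a_j)$. For $k=n-j$, \eqref{weights} gives
\[
\rho^{k-1}b_j\le\rho^{k-1}(1+kt^2)\,b_n\ll\rho^{k/2}\,b_n\,,
\]
because $\rho^{-1}\le\e^{s^2/2}$ and $(1+u)\e^{-s^2u/4}$ is bounded for $u\ge0$. So, by \eqref{recursion},
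\[
|a_n-\rho^n|\ll t^2b_n\sum_{j=0}^{n-1}\rho^{(n-j)/2}\big(t^\beta+(j+1)^{-\beta}\big)\,.
\]
We have $\sum_{k\ge1}\rho^{k/2}\le4/(s^2t^2)$. Also $(j+1)^{-\beta}\le t^\beta$, except for at most $1/t$ indices $j$, each of which contributes at most $2$ to the sum. Consequently $|a_n-\rho^n|\ll(t^\beta+t)b_n\ll t^\beta b_n$. Together with \eqref{order0}, this provides a constant $C_1$ such that
\begin{equation}\label{close}
\|f_n-\rho^n\|_\infty\le C_1\,t^\beta\,\frac{M}{(1+nt^2)^\beta}\qquad(0\le n\le m)\,.
\end{equation}
Let $C_2=\sup_{u\ge0}(1+u)^\beta\e^{-s^2u/2}$. By \eqref{close} and the definition of $M$,
\[
M\le C_2+C_1t^\beta M\,.
\]
Choose $t_0\in\,]0,1]$ with $C_1t_0^\beta\le1/2$. For $t\le t_0$ we obtain $M\le2C_2$, whatever the value of $m$. Then \eqref{close} is the desired estimate \eqref{key}. \qed

\begin{Comment}
The weight $(1+nt^2)^{-\beta}$ is much larger than the Gaussian factor $\rho^n$. It decreases just slowly enough to be preserved by convolution with $(\delta(k))_{k\ge1}$, under the polynomial condition \eqref{delta}, and still fast enough for the integral \eqref{integral} to converge. This is why the whole range $0<t\le t_0$ can be treated at once, without a spectral gap and without independent blocks. In the spectral method of \cite{LP}, the counterparts of \eqref{order1} and \eqref{recursion} are the expansions of the leading eigenfunction and of the leading eigenvalue.
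\end{Comment}

\subsection{Proof of the upper bound \eqref{BE3}}\label{sub2}

Let $e_1,\dots,e_d$ be the canonical basis of $\mathbb R^d$, and set
\[
Z_k=\max_{1\le j\le d}S_{k,\bar e_j}\,,\qquad Y_k=Z_k-Z_{k-1}\,.
\]
Then $Z_0=0$, and $Y_k$ lies between $\min_jX_{k,\bar e_j}$ and $\max_jX_{k,\bar e_j}$. For any $\bar x\in X$, it follows that
\[
\E|X_{k,\bar x}-Y_k|\le\sum_{j=1}^d\E|X_{k,\bar x}-X_{k,\bar e_j}|\le d\,\delta(k)\,.
\]
We may thus apply \eqref{compare}, with $m=n$ and $t\le t_0$, in which case $M\le2C_2$. Combined with \eqref{key}, it gives
\[
\big|\E(\e^{\ii tZ_n})-\e^{-ns^2t^2/2}\big|\ll\frac{t^\beta}{(1+nt^2)^\beta}\,.
\]
By \eqref{esseen} and \eqref{integral}, $\sup_y|\BBP(Z_n\le y\sqrt n)-\Phi(y/s)|\ll v_n$. Finally, $\max_j\|ge_j\|\le\|g\|\le\sqrt d\,\max_j\|ge_j\|$ for every $g\in G$, so that
\[
Z_n\le\log\|A_n\|-n\lambda_\mu\le Z_n+\tfrac12\log d\,.
\]
Since $\Phi$ is Lipschitz, this bounded shift costs only $O(n^{-1/2})$, and \eqref{BE3} is proved. \qed

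\begin{Remark}
The choice $Y_k=\int_XX_{k,\bar y}\,d\nu(\bar y)$ satisfies $\E|X_{k,\bar x}-Y_k|\le\delta(k)$. The same argument therefore gives the rate $v_n$ for $\int_XS_{n,\bar y}\,d\nu(\bar y)$, which is the fourth quantity considered in \cite{CSXZ}.
\end{Remark}

\section{Technical lemmas}\label{TL}

The assumptions are those of Theorem \ref{main}. The two lemmas do not involve the parameter $t$, and their proofs are independent of Section \ref{Proofs} except for notation.

\begin{Lemma}\label{coupling}
With $T_k$ as in Step 0,
\[
\sup_{\bar x,\bar y\in X}\sum_{k\ge1}\E\big(|X_{k,\bar x}-X_{k,\bar y}|\,T_k^\beta\big)<\infty\,.
\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{coupling}.} The $L_k$ are iid with a finite moment of order $q>1$. For such variables, the theorem of Baum and Katz \cite[Theorem 3]{BK} asserts that
\[
\sum_{n\ge1}n^{q-2}\,\BBP\Big(\sup_{k\ge n}\big|k^{-1}T_k-\E(L_1)\big|>1\Big)<\infty\,.
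\]
Let $c=1+\E(L_1)$, and let $\tau$ be the smallest integer $n\ge1$ such that $T_k\le ck$ for all $k\ge n$. Then $\sum_nn^\beta\,\BBP(\tau>n)<\infty$, that is, $\E(\tau^{1+\beta})<\infty$. Write $D_k=X_{k,\bar x}-X_{k,\bar y}$. Using $|D_k|\le2L_k$ for $k<\tau$ and $T_k\le ck$ for $k\ge\tau$, we get
\[
\sum_{k\ge1}|D_k|T_k^\beta\le2T_\tau^{1+\beta}+c^\beta\sum_{k\ge\tau}k^\beta|D_k|
\le2(c\tau)^{1+\beta}+c^\beta\sum_{k\ge1}k^\beta|D_k|\,.
\]
By \eqref{delta}, the expectation of the right-hand side is bounded uniformly in $\bar x$ and $\bar y$. \qed

\begin{Lemma}\label{covariance}
Let $h_n(\bar x)=\E(S_{n,\bar x})$ and $\gamma_n=\E(X_1^2)+2\,\E(X_1h_n(W_1))$. Then $|\gamma_n-s^2|\ll(n+1)^{-\beta}$ for $n\ge0$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{covariance}.} Since $\int_X\E(X_{k,\bar y})\,d\nu(\bar y)=\E(X_k)=0$, we have
\[
\|h_k-h_{k-1}\|_\infty=\sup_{\bar x\in X}|\E(X_{k,\bar x})|\le\delta(k)\,.
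\]
Hence $(\gamma_n)$ has a limit $\gamma$ and, by \eqref{delta},
\[
|\gamma_n-\gamma|\le2\,\E|X_1|\sum_{k>n}\delta(k)\ll(n+1)^{-\beta}\,.
\]
To identify $\gamma$, note that $h_n(W_1)=\E(S_{n+1}-X_1\,|\,W_0,\varepsilon_1)$ and that $S_{n+1}-X_1$ has the law of $S_n$. It follows that $\gamma_n=\E(S_{n+1}^2)-\E(S_n^2)$. So $n^{-1}\E(S_n^2)$ is the Ces\`aro mean of $\gamma_0,\dots,\gamma_{n-1}$, and \eqref{var} gives $\gamma=s^2$. \qed

\end{document}
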